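# THE SAMPLE SIZE NEEDED FOR POSITIVE CUBATURE ON COMPACT RIEMANNIAN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

The number of independent random points needed to support a positive cubature formula exact for the first $D$ eigenfunctions of the Laplacian is shown to have a sharp threshold. For uniform sampling on any compact $m$-dimensional manifold it is asymptotic to $\beta_m^{-1}D\log D$, where $\beta_m$ is the value of a Euclidean extremal problem. On the circle a hitting-time theorem and the limiting distribution are obtained.

**1. Introduction.** A simple way of constructing a cubature formula with nonnegative weights is to draw independent random points until the prescribed integrals can be reproduced, and then to find the weights by linear programming. This is the Monte Carlo cubature construction of Hayakawa [7]. The construction succeeds when a given vector enters the convex hull of a random sample, which is also the event that governs the existence of empirical likelihood. The basic problem, studied in [8] and [9], is to determine how many points are needed. This paper solves the problem to first order when the test functions are the first $D$ eigenfunctions of the Laplacian on a compact manifold. Trigonometric and spherical polynomials are special cases.

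Hayakawa, Lyons and Oberhauser [8] bounded the required sample size in terms of Tukey depth. In the present setting their bounds place it between constant multiples of $D$ and $D^2$. Mhaskar, Narcowich and Ward [14] and Filbir and Mhaskar [4] showed that every sufficiently dense set supports a positive formula. Together with estimates of the covering radius [17], this gives an upper bound of order $D\log D$. Recently Neumayer, Schäfer and Ullrich [15] proved that, for any $D$-dimensional space, $134D\log(4D/\delta)$ points from a suitable density suffice with probability $1-\delta$, even when the weights are bounded above and below. On spheres their density is uniform. These results do not show whether the threshold is sharp, what its constant is, or how it depends on the manifold. All three questions are answered here.

The constant comes from a problem of Taikov [18], who asked for the least measure of the set on which a trigonometric polynomial with mean zero is positive. Babenko [1] solved this problem, and [11] describes later work. The constant $\beta_m$ is the value of the corresponding problem for band-limited functions on $\mathbb R^m$. It equals $2$ for $m=1$. For $m\ge2$ explicit upper and lower bounds are given, but a closed form is not obtained.

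Section 2 defines $\beta_m$ and relates it to positivity sets on manifolds. The limit theorems are in Section 3, and Section 4 treats some standard sample spaces. A deterministic result needed for the circle is proved in the Appendix.

## 2. Positive cubature and positivity sets.

2.1. *The waiting time.* Let $M$ be a smooth compact connected Riemannian manifold of dimension $m$, with no boundary. Write $d(x,y)$ for its distance, $dx$ for its volume element and $\mu$ for the normalized volume. Let $e_0,e_1,\ldots$ be a real orthonormal basis of $L^2(M,dx)$ consisting of eigenfunctions of the Laplacian, with eigenvalues $0=\lambda_0^2<\lambda_1^2\le\cdots$. Let $\Pi_\lambda$ be the span of the $e_j$ with $\lambda_j\le\lambda$. By Weyl's law [10], its dimension $D=D_\lambda$ satisfies

$$D_\lambda\sim(2\pi)^{-m}\omega_m\operatorname{vol}(M)\lambda^m,\tag{2.1}$$

where $\omega_m$ is the volume of the unit ball of $\mathbb R^m$.

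Fix two continuous, strictly positive probability densities $p$ and $q$ with respect to $\mu$. Points $x_1,\ldots,x_n$ *support a positive formula* for $\Pi_\lambda$ if there are $w_1,\ldots,w_n\ge0$ such that

$$\sum_{i=1}^n w_iF(x_i)=\int Fq\,d\mu\qquad\text{for all }F\in\Pi_\lambda.$$

By Farkas's lemma, they fail to do so exactly when some $F\in\Pi_\lambda$ satisfies

$$F(x_1)\le0,\ \ldots,\ F(x_n)\le0,\qquad\int Fq\,d\mu>0.\tag{2.2}$$

Now let $x_1,x_2,\ldots$ be independent with density $p$. The *waiting time* $\tau_\lambda$ is the least $n$ for which $x_1,\ldots,x_n$ support a positive formula for $\Pi_\lambda$. Put $\mathbf t=(e_1,\ldots,e_{D-1})$. If $p=q$, then $\tau_\lambda$ is the first time at which the convex hull of the $\mathbf t(x_i)$ contains $E[\mathbf t(x_1)]$.

2.2. *A Euclidean extremal problem.* The *spectrum* of a function on $\mathbb R^m$ is the support of its Fourier transform, taken with kernel $e^{-i\xi\cdot z}$. Let $\mathcal B$ be the space of real continuous integrable functions with spectrum in the closed unit ball. These functions are real analytic and have bounded derivatives of all orders. With $|\cdot|$ denoting Lebesgue measure, define

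$$v_m=\inf\Big\{|\{f>0\}|:f\in\mathcal B,\ f\ne0,\ \int f\ge0\Big\},\qquad\beta_m=(2\pi)^{-m}\omega_mv_m.\tag{2.3}$$

By (2.1), a subset of $M$ of volume $v_m\lambda^{-m}$ has $\mu$-measure asymptotic to $\beta_m/D$.

The next proposition uses two known devices: averaging over a lattice (see [1, 11]) and Yudin's construction [20].

PROPOSITION 2.1. *Let $\Delta_m$ be the greatest density of a lattice packing of balls in $\mathbb R^m$, and let $\zeta_m$ be the first positive zero of the Bessel function $J_{m/2-1}$. Then*

$$2^m\Delta_m\le\beta_m\le\frac{\zeta_m^m}{\Gamma(m/2+1)^2}.\tag{2.4}$$

*In particular, $\beta_1=2$.*

PROOF. Let $\Lambda$ be a lattice whose dual $\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$ has minimal distance $1$. For $f$ as in (2.3), Poisson summation gives $\sum_{u\in\Lambda}f(z+u)\ge0$ for almost all $z$. Since $f\neq0$ almost everywhere, almost every coset of $\Lambda$ meets $\{f>0\}$. Thus $v_m\ge\operatorname{covol}(\Lambda)$, and so $\beta_m\ge\omega_m/\operatorname{covol}(\Lambda^*)$. This is the lower bound.

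The first Dirichlet eigenvalue of the ball of radius $1/2$ is $(2\zeta_m)^2$. Hence, for $T>2\zeta_m$, there is a real Schwartz function $\psi$ with spectrum in this ball such that $\|\nabla\hat\psi\|_2<T\|\hat\psi\|_2$. The function

$$g(z)=(T^2-|z|^2)\psi(z)^2\tag{2.5}$$

belongs to $\mathcal B$, has positive integral and is nonpositive for $|z|\ge T$. Therefore $v_m\le\omega_m(2\zeta_m)^m$, which is the upper bound. $\square$

2.3. *Positivity sets on manifolds.* Informally, the threshold arises as follows:

(i) Near every point of $M$ there is a set of $\mu$-measure about $\beta_m/D$ that any positive formula must meet.

(ii) Any $F$ satisfying (2.2) is positive on a set of at least about this measure, contained in a ball of radius $O(1/\lambda)$.

(iii) Only $O(D)$ sets need be considered in (ii), so the waiting time behaves like that of a coupon collector.

Proposition 2.2, Proposition 2.3 and Corollary 2.4 make these statements precise. The main step is (ii), in which the positivity set may have any shape and any number of components.

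Identify each tangent space isometrically with $\mathbb R^m$, and put $\phi_x(z)=\exp_x(z/\lambda)$. For a real even $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, define

$$K_\lambda(x,y)=\sum_j\chi(\lambda_j/\lambda)e_j(x)e_j(y),\qquad\kappa(z)=(2\pi)^{-m}\int\chi(|\xi|)e^{i\xi\cdot z}\,d\xi.$$

The operator with kernel $K_\lambda$ is a semiclassical pseudodifferential operator of order $-\infty$ with principal symbol $\chi(|\xi|)$; see Chapter 14 of [21] or Section 2 of [2]. Consequently, for every $L$ and all $\lambda\ge1$,

$$|K_\lambda(x,y)|+\lambda^{-1}|\nabla_xK_\lambda(x,y)|\le C_L\lambda^m\{1+\lambda d(x,y)\}^{-L},\tag{2.6}$$

and

$$\lambda^{-m}K_\lambda(\phi_x(z),\phi_x(u))\to\kappa(z-u)\qquad\text{as }\lambda\to\infty,\tag{2.7}$$

uniformly for $x\in M$ and bounded $z,u$. Since a ball of radius $r$ has volume $O(r^m)$,

$$\lambda^m\int_{\lambda d(x,y)\ge R}\{1+\lambda d(x,y)\}^{-m-1}\,dy\le\frac{C}{1+R},\qquad R\ge0.\tag{2.8}$$

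This estimate controls the tails in the rescaled integrals below.

PROPOSITION 2.2. *For every $\varepsilon>0$ there is an $R$ with the following property. For all large $\lambda$ and all $x\in M$, there is an $F\in\Pi_\lambda$ such that $\int Fq\,d\mu>0$, while $\{F\ge0\}$ lies in the ball $B(x,R/\lambda)$ and has volume at most $(v_m+\varepsilon)\lambda^{-m}$.*

PROOF. Take $f_0$ as in (2.3) with $|\{f_0>0\}|<v_m+\varepsilon/2$, and take $g$ as in (2.5). For $\theta>0$, the function $f_0+\theta g$ has positive integral. Its positivity set is contained in

$$\{f_0>0\}\cup\{|z|\le T,\ -\theta\|g\|_\infty<f_0\le0\},$$

and the measure of the second set tends to $0$ with $\theta$. Fix a small $\theta$. Multiply $f_0+\theta g$ by $\psi_0(\delta z)^2$, where $\psi_0$ is a real Schwartz function with spectrum in the ball of radius $1/2$ and $\psi_0(0)=1$. Then dilate by the factor $1+2\delta$. For small $\delta$ the result is a Schwartz function $f$, with spectrum in a ball $|\xi|\le r<1$, such that

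$$\int f>0,\qquad|\{f>0\}|<v_m+\varepsilon.$$

Choose $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-r,r]$. Define $H\in\Pi_\lambda$ by

$$H(y)=\lambda^{-m}\int_{\mathbb R^m}K_\lambda(y,\phi_x(u))f(u)\,du.$$

As $\lambda d(x,\phi_x(u))\le|u|$, (2.6) gives

$$|H(y)|\le C\{1+\lambda d(x,y)\}^{-m-2}.\tag{2.9}$$

By (2.7), $H\circ\phi_x\to\kappa*f=f$ locally uniformly. It follows that $\lambda^m\int Hq\,dy=q(x)\int f+o(1)$. Both statements are uniform in $x$.

Next put $w(y)=\{1+\lambda d(x,y)/S\}^{-m-1}$ with $S\ge1$, and define $G\in\Pi_\lambda$ by $G(y)=\int K_\lambda(y,y')w(y')\,dy'$. We have $\int K_\lambda(y,y')\,dy'=1$ and

$$|w(y')-w(y)|\le(m+1)S^{-1}\{1+\lambda d(y,y')\}^{m+1}w(y).$$

Hence, by (2.6), $S$ can be fixed so that $w/2\le G\le2w$.

Let $F=H-\theta'G$. If $\theta'>0$ is fixed and small, then $\int Fq\,d\mu>0$ for all large $\lambda$. By (2.9), $F<0$ outside $B(x,R/\lambda)$ for some fixed $R$. If $|z|\le R$ and $f(z)\le0$, then

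$$F(\phi_x(z))\le o(1)-\tfrac12\theta'(1+R)^{-m-1}<0.$$

The volume bound follows, because $\phi_x$ has Jacobian $\lambda^{-m}\{1+o(1)\}$ on $|z|\le R$. $\square$

The converse is proved by rescaling about a point selected with the help of Peetre's [16] maximal function.

PROPOSITION 2.3. *Let $\varepsilon>0$. Suppose that $\lambda\to\infty$ along a sequence and that $F_\lambda\in\Pi_\lambda\setminus\{0\}$ satisfies $\int F_\lambda q\,d\mu\ge0$. Then, along a subsequence, there are points $x_\lambda$ and numbers $c_\lambda>0$ such that $c_\lambda F_\lambda\circ\phi_{x_\lambda}$ converges locally uniformly to a function $f$ with $|\{f>0\}|>v_m-\varepsilon$.*

PROOF. Write $F$ for $F_\lambda$, and put

$$F^*(x)=\max_{y\in M}|F(y)|\{1+\lambda d(x,y)\}^{-m-1}>0.$$

Whenever $\chi=1$ on $[-1,1]$,

$$F(y)=\int K_\lambda(y,y')F(y')\,dy'.\tag{2.10}$$

From (2.6), (2.10) and the triangle inequality,

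$$F^*(x)\le C\lambda^m\int|F(y)|\{1+\lambda d(x,y)\}^{-m-1}\,dy.$$

Integrating over $x$ gives

$$\int F^*\le C_1\int|F|.\tag{2.11}$$

Similarly,

$$|F(y)|+\lambda^{-1}|\nabla F(y)|\le CF^*(x)\{1+\lambda d(x,y)\}^{m+1}.\tag{2.12}$$

Thus, for any choice of $x_\lambda$, a subsequence of $F\circ\phi_{x_\lambda}/F^*(x_\lambda)$ converges locally uniformly to a function $f$ of polynomial growth. Passing to the limit in (2.10) gives $f=\kappa*f$ for every such $\chi$. Hence $f$ has spectrum in the closed unit ball.

It remains to choose $x_\lambda$. Take $\eta>0$ with $(1+\eta)^{-m}v_m>v_m-\varepsilon$. Let $W\ge0$ be a radial Schwartz function with spectrum in $|\xi|\le\eta$, such that $W(0)>0$ and $\int W=1$. Define

$$h(x)=\lambda^m\int F(y)W(\lambda d(x,y))\,dy.$$

By (2.12), $h/F^*$ is uniformly bounded, and $h(x_\lambda)/F^*(x_\lambda)\to\int fW$ along any subsequence as above. Also, $\lambda^m\int W(\lambda d(x,y))q(x)\,dx\to q(y)$ uniformly in $y$. Therefore

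$$\int hq\ge-o(1)\int|F|.\tag{2.13}$$

If $\limsup_\lambda\max_M(h/F^*)>0$, let $x_\lambda$ be a maximizer of $h/F^*$. Along a subsequence this gives $\int fW>0$.

Otherwise $h\le o(1)F^*$ uniformly on $M$. Let $U=\{|F|\ge F^*/(2C_1)\}$. By (2.11),

$$\int_UF^*\ge\int_U|F|\ge\tfrac12\int|F|.$$

Combining this with (2.11) and (2.13) gives

$$\int_Uhq=\int_Mhq-\int_{M\setminus U}hq\ge-o(1)\int|F|\ge-o(1)\int_UF^*q.$$

So there are $x_\lambda\in U$ with $h(x_\lambda)\ge-o(1)F^*(x_\lambda)$. For this choice, $\int fW\ge0$ and $|f(0)|\ge1/(2C_1)$.

In both cases $fW$ is a nonzero integrable function with nonnegative integral and spectrum in $|\xi|\le1+\eta$. By (2.3) and a dilation,

$$|\{f>0\}|\ge|\{fW>0\}|\ge(1+\eta)^{-m}v_m>v_m-\varepsilon.\qquad\square$$

For a positive integer $k$, partition $M$ into the Voronoi cells of a maximal $1/(k\lambda)$-separated set. Given $\varepsilon\in(0,v_m)$, let $\mathcal A_{\lambda,k}$ be the family of unions of cells that have diameter at most $k/\lambda$ and volume at least $(v_m-\varepsilon)\lambda^{-m}$. For fixed $k$ there are $O(\lambda^m)$ cells, and each cell lies in a bounded number of these unions. Hence $\mathcal A_{\lambda,k}$ has $O(D)$ members.

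COROLLARY 2.4. *There is a $k=k(\varepsilon)$ such that, for all large $\lambda$, every nonzero $F\in\Pi_\lambda$ with $\int Fq\,d\mu\ge0$ is strictly positive on some member of $\mathcal A_{\lambda,k}$.*

PROOF. If not, then for each $k$ there is a counterexample $F$ with $\lambda\ge k$. Apply Proposition 2.3 to this sequence, and take a compact set $Q\subset\{f>0\}$ with $|Q|>v_m-\varepsilon$. The function $f$ is bounded away from zero on a neighborhood of $Q$. For large $k$ in the subsequence, $F$ is therefore positive on every cell that meets $\phi_{x_\lambda}(Q)$. The union of these cells belongs to $\mathcal A_{\lambda,k}$, which is a contradiction. $\square$

## 3. Asymptotic properties.

Throughout this section, put

$$\gamma=\beta_m\min_Mp.$$

THEOREM 3.1. *Let $\lambda\to\infty$ and $n\sim cD\log D$, where $c>0$.*

(i) *If $c\gamma>1$, then $P(\tau_\lambda>n)=D^{1-c\gamma+o(1)}$.*

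(ii) *If $c\gamma<1$, then $P(\tau_\lambda\le n)\le\exp\{-D^{1-c\gamma+o(1)}\}$.*

PROOF. Fix $\varepsilon\in(0,\gamma)$. By (2.1), (2.2) and Corollary 2.4, there are $O(D)$ sets, each of probability at least $(\gamma-\varepsilon)/D$, such that if $\tau_\lambda>n$ then one of them contains none of $x_1,\ldots,x_n$. Hence, for large $\lambda$ and all $n$,

$$P(\tau_\lambda>n)\le CD\exp\{-n(\gamma-\varepsilon)/D\}.\tag{3.1}$$

Next apply Proposition 2.2 in disjoint balls of radius $R/\lambda$, placed in an open set where $p$ is close to its minimum. This gives at least $c'D$ disjoint sets, with $c'=c'(\varepsilon)>0$, each of probability at most $(\gamma+\varepsilon)/D$. By (2.2), if $\tau_\lambda\le n$ then all of them are occupied. Multinomial counts are negatively associated [12], so the probability that all are occupied is at most the product of the individual probabilities. Therefore

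$$P(\tau_\lambda\le n)\le\exp\Big\{-c'D\Big(1-\frac{\gamma+\varepsilon}{D}\Big)^n\Big\}.\tag{3.2}$$

Substituting $n\sim cD\log D$ in (3.1) and (3.2), and letting $\varepsilon\to0$, gives both assertions. $\square$

THEOREM 3.2. *As $\lambda\to\infty$,*

$$\frac{\tau_\lambda}{D_\lambda\log D_\lambda}\to\frac1{\beta_m\min_Mp}$$

*almost surely and in mean.*

PROOF. Fix $b>1$. Along $\lambda=b^j$, Theorem 3.1 and the Borel–Cantelli lemma give almost sure convergence. Both $\tau_\lambda$ and $D_\lambda$ are nondecreasing in $\lambda$, and $D_{b\lambda}/D_\lambda\to b^m$. Letting $b\downarrow1$ through a countable set gives almost sure convergence without restriction on $\lambda$. Uniform integrability follows from (3.1). $\square$

Thus the limit does not involve the target density $q$, and it involves the geometry of $M$ only through the dimension.

REMARK. When $p=q$, the Tukey depth of $E[\mathbf t(x_1)]$ is

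$$\alpha_\lambda=\inf\Big\{P(F(x_1)\ge0):F\in\Pi_\lambda\setminus\{0\},\ \int Fq\,d\mu=0\Big\}.$$

Corollary 2.4 gives $\liminf D\alpha_\lambda\ge\gamma$. Subtracting its mean from the function in Proposition 2.2 gives $\limsup D\alpha_\lambda\le\gamma$. For $p=q=1$ this says that Taikov's problem on every compact manifold has the asymptotic value $\beta_m/D$. The general inequality of [8] puts $\alpha_\lambda$ times the median of $\tau_\lambda$ between $1/2$ and $3D-2$. By Theorem 3.2, the product is asymptotic to $\log D$.

More can be said for the circle $\mathbb R/2\pi\mathbb Z$ with $p=q=1$. Here $\Pi_k$ consists of the trigonometric polynomials of degree at most $k$. A *gap* is an open arc between consecutive sample points. Let $\sigma_k$ be the least $n$ for which $x_1,\ldots,x_n$ leave no gap longer than $2\pi/(k+1)$.

THEOREM 3.3. *On the circle, $\tau_k\ge\sigma_k$ and $P(\tau_k=\sigma_k)\to1$ as $k\to\infty$. For every real $u$,*

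$$P\{\tau_k\le(k+1)(\log k+\log\log k+u)\}\to\exp(-e^{-u}).\tag{3.3}$$

The proof uses the following criterion. Rescale the circle to have length $2\pi(k+1)$, and regard its subsets as periodic subsets of $\mathbb R$. The critical gap length is then $2\pi$. Put

$$\rho=\log k,\qquad\ell=\rho^{-9/10}.$$

PROPOSITION 3.4. *For all large $k$, a nonempty finite subset $X$ of the rescaled circle supports a positive formula of degree $k$ if:*

(a) *every gap has length at most $2\pi-\rho^{-3/2}$; and*

(b) *the set $E$ of points at distance greater than $\ell$ from $X$ has measure at most $2\pi$ in every interval of length $4\rho^3$.*

This is proved in the Appendix.

PROOF OF THEOREM 3.3. In the original scale, consider the extremal polynomial of Taikov's problem [1, 18],

$$F(x)=\frac{\cos^2\{(k+1)x/2\}}{\cos x-\cos\{\pi/(k+1)\}}.$$

It has degree $k$ and is nonpositive for $\pi/(k+1)\le|x|\le\pi$. It has mean zero because it vanishes at $k+1$ equally spaced points. If some gap is longer than $2\pi/(k+1)$, a suitable translate of $F$ is strictly negative at every sample point, and so no positive formula exists. Hence $\tau_k\ge\sigma_k$.

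The largest gap $G_n$ among $n$ points satisfies $P\{nG_n/(2\pi)-\log n\le u\}\to\exp(-e^{-u})$; see [3]. This gives (3.3) with $\sigma_k$ in place of $\tau_k$. It remains to show that (a) and (b) hold at time $\sigma_k$ with probability tending to $1$. From now on lengths are measured on the rescaled circle.

Let $n_0=\lceil(k+1)\rho\rceil$. At time $n_0$, a set of length $a$ is empty with probability at most $e^{-\rho a/(2\pi)}$. Suppose that (b) fails at this time. Then the offending part of $E$ consists of $J\ge1$ intervals. Their $\ell$-neighborhoods are disjoint, contain no sample point, and have total length greater than $2\pi+2J\ell$. Move the endpoints inward to a fixed periodic grid with mesh between $\ell/4$ and $\ell/2$. The total length remains greater than $2\pi+J\ell$. Up to periodicity there are at most $k(C\rho^4)^{2J}$ such systems of grid intervals. The probability that (b) fails is therefore at most

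$$\sum_{J\ge1}\big\{C^2\rho^8e^{-\rho\ell/(2\pi)}\big\}^J\to0.$$

Condition (b) is preserved when points are added, and $P(\sigma_k\ge n_0)\to1$.

For (a), fix $u>0$ and let $n_1=\lceil(k+1)(\log k+\log\log k-u)\rceil$. At time $n_1$ the expected number of gaps longer than $a$ is

$$n_1\Big\{1-\frac a{2\pi(k+1)}\Big\}^{n_1-1}.$$

This tends to $e^u$ for both $a=2\pi$ and $a=2\pi-\rho^{-3/2}$, and to $0$ for $a=2\pi+\ell$. With probability tending to $1$, no gap then has length in $I=(2\pi-\rho^{-3/2},2\pi]$ or above $2\pi+\ell$. The number of gaps longer than $2\pi$ is bounded in probability.

The first later point to fall in one of these long gaps is uniformly distributed there. It leaves a piece longer than $2\pi-\rho^{-3/2}$ with probability $O(\ell)$. Hence, with probability tending to $1$, no gap has length in $I$ at any time $n\ge n_1$. Since $P(\sigma_k\le n_1)\to\exp(-e^u)$, letting $u\to\infty$ completes the proof. $\square$

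## 4. Examples: the interval, the sphere and the rotation group.

4.1. *The interval.* An example in Section 6 of [8] is the vector $(\cos\theta,\ldots,\cos k\theta)$ with $\theta$ uniform. This corresponds to polynomial quadrature for the Chebyshev weight. Its waiting time, divided by $k\log k$, tends to $1/2$ in probability.

To see this, take the $\theta_i$ uniform on $[0,\pi]$. By symmetrization, they support a positive formula for the cosines if and only if the points $\pm\theta_i$ support one of degree $k$ on the circle. If $n\le(1/2-\varepsilon)k\log k$, then a gap longer than $2\pi/(k+1)$ is present with probability tending to $1$.

In the other direction, apply Corollary 2.4 on the circle. All but $O(1)$ of its sets are disjoint from their reflections. Each of these is hit by a pair $\pm\theta_i$ with probability at least $(2-\varepsilon)/k$. Each of the remaining sets is hit with probability at least $(1-\varepsilon)/k$. A union bound finishes the argument.

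4.2. *The sphere and the rotation group.* For $m=2$, (2.4) reads

$$3.627<2\pi/\sqrt3\le\beta_2\le\zeta_2^2<5.784.$$

Spherical polynomials of degree at most $k$ on $S^2$ have $D=(k+1)^2$. For uniform sampling the waiting time is therefore almost surely asymptotic to

$$(2/\beta_2)\,k^2\log k,\qquad0.345<2/\beta_2<0.552.$$

For comparison, the sufficient sample size in [15], which also guarantees bounds on the weights, is asymptotic to $268k^2\log k$.

For $m=3$, (2.4) gives $4\sqrt2\,\pi/3\le\beta_3\le16\pi^2/9$. On $SO(3)$ or $S^3$ with uniform sampling, the limit in Theorem 3.2 lies between $0.056$ and $0.169$.

4.3. *Higher dimensions.* Let $L_m$ be the least constant such that $\|f\|_\infty\le L_m(2\pi)^{-m}\omega_m\|f\|_1$ on $\mathcal B$. For $f$ as in (2.3),

$$\tfrac12\|f\|_1\le\int_{\{f>0\}}f\le|\{f>0\}|\,\|f\|_\infty,$$

and so $\beta_m\ge1/(2L_m)$. Gorbachev [5] proved that $L_m=\{\pi/2+o(1)\}2^{-m}$. Together with (2.4) and $\zeta_m\sim m/2$, this gives

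$$\{1/\pi+o(1)\}2^m\le\beta_m\le e^{m+o(m)}.$$

The coefficient of $D\log D$ thus decreases exponentially with the dimension. The upper bound in (2.4) comes from functions that are positive only in a ball, as in [6] and [20]. Whether it is attained for $m\ge2$ is left open.

## APPENDIX: PROOF OF PROPOSITION 3.4

The first step is to identify the extremal functions on the line.

LEMMA A.1. *Let $m=1$, and let $f\in\mathcal B\setminus\{0\}$ satisfy $\int f\ge0$ and $|\{f>0\}|\le2\pi$. Then $f$ is a positive multiple of a translate of*

$$f_*(z)=\frac{\cos^2(z/2)}{\pi^2-z^2}.$$

PROOF. Poisson summation gives $2\pi\sum_jf(z+2\pi j)=\int f\ge0$ for every $z$. Hence the translates of the open set $A=\{f>0\}$ by $2\pi\mathbb Z$ cover almost all of $\mathbb R$. Since $|A|\le2\pi$, these open sets are pairwise disjoint.

Let $a$ be a boundary point of $A$, and put $a_j=a+2\pi j$. By disjointness, no $a_j$ lies in $A$, so $f(a_j)=0$ for all $j$. By disjointness again, $f'(a_j)$ is positive for at most one $j$ and negative for at most one $j$. The interpolation formula for functions of exponential type (Theorem 9 of [19]) now reads

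$$f(z)=4\sin^2\{(z-a)/2\}\sum_j\frac{f'(a_j)}{z-a_j}.$$

As $f$ is nonzero and integrable, there are exactly two nonzero terms, and their coefficients sum to zero. The condition $|A|\le2\pi$ forces the two nodes to be adjacent and $f$ to be positive between them. $\square$

Suppose that Proposition 3.4 fails along a sequence $k\to\infty$. By (2.2), for each such $k$ there is a periodic function $F$ with spectrum in $[-1,1]$ and positive mean, such that $F\le0$ on $X$. The index $k$ is suppressed below.

*Localization.* Let $W\ge0$ be a Schwartz function with spectrum in $[-1,1]$ and $\int W=1$. Put $\eta=\rho^{-2}$ and $g_y(z)=F(z)\eta W(\eta(z-y))$. For large $k$ we have $\int_{|u|>\rho/2}W\le\eta^2$. The average over $y$ of

$$\int g_y+\eta\int|g_y|-\eta^{-1}\int_{|z-y|>\rho^3/2}|g_y|$$

is therefore nonnegative. Choose $y$ at which this expression is nonnegative, move the origin to $y$, and normalize. This gives a function $g$ with spectrum in $[-1-\eta,1+\eta]$ such that

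$$g\le0\text{ on }X,\qquad\|g\|_1=1,\qquad\int g\ge-\eta,\qquad\int_{|z|>\rho^3/2}|g|\le2\eta.\tag{A.1}$$

We have $g=g*\kappa$ for a Schwartz function $\kappa$ that does not depend on $k$. Hence $g$, $g'$ and $g''$ are uniformly bounded. Put $g^\#(z)=\max_{|u-z|\le1}\{|g'(u)|+|g''(u)|\}$. The same identity shows that, for every $1$-separated sequence $(z_j)$,

$$\int g^\#\le C,\qquad\sum_jg^\#(z_j)\le C,\qquad\sum_{|z_j|>\rho^3}|g(z_j)|\le C\eta.\tag{A.2}$$

Outside $E$ we have $g\le\ell g^\#$. Let $A=E\cap[-\rho^3,\rho^3]$ and $g_+=\max(g,0)$. By (b), (A.1) and (A.2),

$$|A|\le2\pi,\qquad\int_{\mathbb R\setminus A}g_+\to0.\tag{A.3}$$

*A limiting profile.* This step is a concentration-compactness argument in the manner of Lions [13]. Choose sequences of centers $y_1,y_2,\ldots$ inductively, passing to a subsequence at each stage. Let $b_i$ be the supremum of the subsequential limits of $|g(y)|$, over all sequences $y$ whose distances from $y_1,\ldots,y_{i-1}$ tend to infinity. If $b_i=0$, stop. Otherwise choose such a sequence $y_i$ for which

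$$g(y_i+\cdot)\to f_i\text{ locally uniformly},\qquad|f_i(0)|\ge b_i/2.$$

Finally pass to a diagonal subsequence.

Since $\int g_+\ge(1-\eta)/2$, (A.3) shows that $b_1>0$. By Fatou's lemma, $f_i\in\mathcal B$ and $\sum_i\|f_i\|_1\le1$. As $\|f_i\|_\infty\le\|f_i\|_1$, either the process stops or $b_i\to0$.

Let $U$ be the union of the intervals $[y_i-r,y_i+r]$ for $i\le I$. By (A.3),

$$\int g\le\int_Ug+2\pi\sup_{\mathbb R\setminus U}|g|+o(1).$$

Letting $k\to\infty$ and then $r\to\infty$ gives

$$0\le\sum_{i\le I}\int f_i+2\pi b_{I+1}.$$

It follows that $\sum_i\int f_i\ge0$, so some $f_i$ has nonnegative integral. By (A.3), it also satisfies $|\{f_i>0\}|\le2\pi$. Lemma A.1 now provides centers $y$ and a constant $c>0$ such that

$$g(y+\cdot)\to cf_*\qquad\text{locally uniformly}.\tag{A.4}$$

The first derivatives converge in the same way, since $g''$ is bounded. The tail bound in (A.1) gives $|y|\le\rho^3/2+O(1)$.

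*The contradiction.* The function $f_*$ is positive on $(-\pi,\pi)$. By (A.4) and (a), $X$ has a gap $(a,b)$ with $a-y\to-\pi$ and $b-y\to\pi$. Write its length as $2\pi-s$, so that

$$\rho^{-3/2}\le s\to0.$$

This gap contributes $2\pi-s-2\ell$ to the measure of $E$. By (b), every other gap that meets $[-\rho^3,\rho^3]$ has length at most $s+4\ell$.

Let $h=2\pi/(1+\eta)$ and $z_j=a+jh$. Poisson summation and (A.1) give

$$h\sum_jg(z_j)=\int g\ge-\eta.\tag{A.5}$$

We have $g(z_0)\le0$. Also $z_1-b=s-O(\eta)$, which is at least $s/2$ for large $k$ and tends to $0$. Since $g(b)\le0$ and $f_*'(\pi)<0$, (A.4) gives $g(z_1)\le-c's$ for a constant $c'>0$.

Each remaining $z_j$ in $[-\rho^3,\rho^3]$ lies in the closure of a gap of length at most $s+4\ell$, and $g\le0$ at both ends of that gap. Therefore $g(z_j)\le(s+4\ell)^2g^\#(z_j)$. Summing and using (A.2) gives

$$\sum_jg(z_j)\le-c's+C(s+4\ell)^2+C\eta.$$

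The quantities $s^2$, $\ell^2=\rho^{-9/5}$ and $\eta=\rho^{-2}$ are all $o(s)$. This contradicts (A.5) and proves Proposition 3.4. $\square$
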